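\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\AGL}{{\operatorname{AGL}}}

\begin{document}

\title{Regular and $p$-regular orbits by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D10}

\begin{abstract}
An orbit of a finite group is regular if its point stabilizers are trivial, and $p$-regular if their order is prime to $p$. Keller and Yang proved that an irreducible linear group of odd order in odd characteristic has a regular orbit as soon as it has a $p$-regular orbit for each prime $p$. We give a short proof of this theorem. The long analysis of semilinear groups in the original proof is replaced by an averaging argument for abelian groups of affine maps. The same proof covers completely reducible modules. It also shows that the conclusion holds for every subgroup of a direct product of one-dimensional semilinear groups, with no parity assumption.
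\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a set, and let $p$ be a prime. A point $v$, or its orbit, is called \emph{regular} if the stabilizer $\bC_G(v)$ is trivial, and \emph{$p$-regular} if $p$ does not divide $|\bC_G(v)|$. A regular orbit is $p$-regular for all $p$. Zhang asked whether, for a solvable irreducible linear group over a finite field, the existence of a $p$-regular orbit for each $p$ forces the existence of a regular orbit. We refer to \cite{KY} for the history of the question, which includes a proposed counterexample of L\"u and Cao that Lewis found to be in error.

Keller and Yang \cite{KY} showed that the answer is negative. One of their examples is $Z_3\wr Z_5$ acting on $\FF_2^{10}$, a member of a family known earlier to Wolf. Another is a group of order $1152$ acting on $\FF_7^4$. Their main theorem says that there is no example in which both the group order and the characteristic are odd.

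\begin{theorem}[Keller and Yang]\label{thm:KY}
Let $G$ be a finite solvable group of odd order, and let $V$ be a faithful irreducible $G$-module over a field of odd characteristic. Suppose that $V$ contains a $p$-regular $G$-orbit for each prime divisor $p$ of $|G|$. Then $V$ contains a regular $G$-orbit.
\end{theorem}

The difficulty lies with subgroups of a product $\Gamma(V_1)\times\dots\times\Gamma(V_m)$ of semilinear groups. This case, \cite[Theorem 3.1]{KY}, takes up most of that paper. Its proof combines Turull's description of the semilinear groups without regular orbits, a minimal counterexample, a transitive action on the $V_i$, and the structure of certain metacyclic Sylow subgroups.

We use none of these. A group of this kind acts by affine maps on the abelian group $V_1^\times\times\dots\times V_m^\times$, and it becomes abelian once its translations are factored out. For an abelian group of affine maps, a regular point can be assembled from the $p$-regular ones, one primary component at a time (Proposition \ref{prop:affine}). The only tool needed is the average over a cyclic group, as in Maschke's theorem.

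The passage from the semilinear case to Theorem \ref{thm:KY} follows \cite{KY}. As there, we quote Espuelas's lemma on primitive groups \cite{Es}, which does not concern the semilinear case or $p$-regular orbits. We also take from \cite{KY} the device of changing signs according to a subset given by Gluck's theorem \cite{Gl}; see \cite{Ke} for a recent use of the same tools. A proof of Gluck's theorem is included in the Appendix. Working in the multiplicative group of the field is already the point of view of Turull's results for $m=1$, as presented in \cite[Section 2]{KY}.

As by-products, we answer the questions in \cite[Remark 3.2]{KY} and replace ``irreducible'' by ``completely reducible'' in Theorem \ref{thm:KY}. We have not been able to compare our arguments with the sequel \cite{KY2}, and we claim no priority for these by-products.

\section{Notation and Lemmas}

Notation: All acting groups are finite and act on the left. If $p$ does not divide the order of the group, then every point is $p$-regular, so our hypotheses may be stated for all primes.
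\begin{enumerate}
\item If a vector space $W$ is identified with a finite field, then $\Gamma(W)$ is the group of all maps $x\mapsto a\,\sigma(x)$ with $a\in W^\times$ and $\sigma\in\Aut(W)$. The group $\Aut(W)$ of field automorphisms is cyclic.
\item A map from an abelian group $B$ to itself is \emph{affine} if it has the form $x\mapsto\alpha(x)+b$, where $\alpha$ is an endomorphism of $B$ and $b\in B$. Actions by affine maps are not assumed to be faithful.
\item For a finite abelian group $B$ and a prime $p$, we write $B_p$ for the Sylow $p$-subgroup of $B$, and $x_p$ for the component of $x\in B$ in $B_p$.
\end{enumerate}

\begin{lemma}\label{lem:average}
Let an abelian group $Q$ act by affine maps on a finite abelian $p$-group $B$. Let $y\in B$ be such that $\bC_Q(y)$ is minimal, under inclusion, among the stabilizers of points of $B$. Then every $p'$-element of $\bC_Q(y)$ acts trivially on $B$.
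\end{lemma}

\begin{proof}
Let $g\in\bC_Q(y)$ have order $n$ prime to $p$. Multiplication by $n$ is invertible on $B$, so we may define an affine map $\pi\colon B\to B$ by
\[
\pi(x)=\frac1n\sum_{i=0}^{n-1}g^i(x).
\]
Affine maps preserve averages and $Q$ is abelian, so $\pi$ commutes with every element of $Q$. Moreover, $\pi(x)$ is always fixed by $g$, and $\pi(x)=x$ whenever $g$ fixes $x$.

Given $x\in B$, put $u=x-\pi(x)+y$. As $\pi$ is affine,
\[
\pi(u)=\pi(x)-\pi(\pi(x))+\pi(y)=y.
\]
Hence $\bC_Q(u)\le\bC_Q(y)$, and equality holds by minimality. So $g$ fixes $u$, and $u=\pi(u)=y$. This means that $x=\pi(x)$, so $g$ fixes $x$.
\end{proof}

\begin{prop}\label{prop:affine}
Let an abelian group $Q$ act by affine maps on a finite abelian group $B$. If $B$ contains a $p$-regular point for every prime $p$, then $B$ contains a regular point.
\end{prop}

\begin{proof}
An affine map acts componentwise on $B=\bigoplus_pB_p$. Thus $Q$ acts by affine maps on each $B_p$, and an element of $Q$ fixes a point of $B$ exactly when it fixes all of its components.

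For each prime $p$, take a $p$-regular point $z(p)\in B$. Among the points of $B_p$ whose stabilizer is contained in $\bC_Q(z(p)_p)$, choose one, $y_p$, whose stabilizer has least order. Then Lemma \ref{lem:average} applies to $y_p\in B_p$. Put $y=\sum_py_p$.

Suppose that an element $g\in Q$ of prime order $p$ fixes $y$. For each prime $r\ne p$ it fixes $y_r$, so it acts trivially on $B_r$ by Lemma \ref{lem:average}. It also fixes $y_p$, and hence $z(p)_p$. So $g$ fixes every component of $z(p)$, although $z(p)$ is $p$-regular. This contradiction shows that $\bC_Q(y)=1$.
\end{proof}

The next two results are classical.

\begin{lemma}[Espuelas]\label{lem:Esp}
Let a solvable group $H$ of odd order act faithfully, irreducibly and primitively on a finite vector space $W$ of odd characteristic. Then $W$ contains a nonzero regular vector, or $W$ can be identified with a finite field so that $H\le\Gamma(W)$.
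\end{lemma}

\begin{proof}
By Clifford's theorem $W$ is quasi-primitive. If the Fitting subgroup $\bF(H)$ is not cyclic, then \cite[Lemma 2.1]{Es} states that $H$ has at least two regular orbits on $W$. If $\bF(H)$ is cyclic, then it is a self-centralizing abelian normal subgroup acting homogeneously, and $H\le\Gamma(W)$ by \cite[Theorem 2.1 and Lemma 2.2]{MW}.
\end{proof}

\begin{lemma}[Gluck {\cite[Corollary 1]{Gl}}]\label{lem:Gluck}
If $S$ is a solvable permutation group of odd order on a finite set $\Omega$, then some subset of $\Omega$ has trivial setwise stabilizer in $S$.
\end{lemma}

\section{Main Theorem}

We first settle the semilinear case.

\begin{theorem}\label{thm:semilinear}
Let $V_1,\dots,V_k$ be finite fields, and let $M\le\Gamma(V_1)\times\dots\times\Gamma(V_k)$. If $V_1\oplus\dots\oplus V_k$ contains a $p$-regular vector for $M$ for every prime $p$, then it contains a regular vector with all components nonzero.
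\end{theorem}

\begin{proof}
Consider the multiplicative abelian group $A=V_1^\times\times\dots\times V_k^\times$. Replacing a zero component of a vector by a nonzero one cannot enlarge its stabilizer in $M$. So $A$ contains a $p$-regular point for every $p$.

Each $g\in M$ acts on $A$ as an affine map $x\mapsto a_g\,\sigma_g(x)$, where $a_g\in A$ and $\sigma_g\in\prod_i\Aut(V_i)$. Let $T$ be the kernel of the homomorphism $g\mapsto\sigma_g$. Then $Q=M/T$ is abelian. The elements of $T$ are multiplications, and we identify $T$ with a subgroup of $A$. Conjugation by $g$ sends $t\in T$ to $\sigma_g(t)$, so $\sigma_g(T)=T$. Therefore $Q$ acts by affine maps on $B=A/T$.

For $x\in A$, the coset $xT$ is a regular $T$-orbit. Its stabilizer in $M$ is thus $T\,\bC_M(x)$, where $T\cap\bC_M(x)=1$. Hence
\[
\bC_Q(xT)\cong\bC_M(x)\qquad\text{for all }x\in A,
\]
and the result follows from Proposition \ref{prop:affine}.
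\end{proof}

\begin{rem}
Theorem \ref{thm:semilinear} assumes nothing about the parity of $|M|$ or of the $|V_i|$, and it needs no group permuting the $V_i$. So it contains \cite[Theorem 3.1]{KY} and answers both parts of \cite[Remark 3.2]{KY} affirmatively.
\end{rem}

An irreducible module for a finite group is finite-dimensional, so Theorem \ref{thm:KY} is a special case of the following.

\begin{theorem}\label{thm:main}
Let $G$ be a finite solvable group of odd order, and let $V$ be a faithful, finite-dimensional, completely reducible $G$-module over a field of odd characteristic. Suppose that $V$ contains a $p$-regular $G$-orbit for each prime divisor $p$ of $|G|$. Then $V$ contains a regular $G$-orbit.
\end{theorem}

\begin{proof}
Over an infinite field, $V$ is not the union of the finitely many proper subspaces $\bC_V(g)$ with $g\ne1$. So we may assume that $V$ is finite.

Every irreducible module is induced from a primitive module of a subgroup. Hence $V=V_1\oplus\dots\oplus V_m$, where $G$ permutes the $V_i$ and each $H_i=\bN_G(V_i)/\bC_G(V_i)$ is irreducible and primitive on $V_i$. Let $N=\bigcap_i\bN_G(V_i)$. We claim that there are nonzero vectors $v_i\in V_i$ with
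\begin{equation}\label{eq:base}
\bC_N(v_1)\cap\dots\cap\bC_N(v_m)=1.
\end{equation}

By Lemma \ref{lem:Esp} we may number the summands so that, for some $k$ with $0\le k\le m$, we have $H_i\le\Gamma(V_i)$ for $i\le k$, while $H_i$ has a nonzero regular vector $v_i\in V_i$ for $i>k$. Let $M$ be the subgroup of $N$ fixing $v_{k+1},\dots,v_m$. It acts trivially on $V_{k+1},\dots,V_m$, so it embeds in $\Gamma(V_1)\times\dots\times\Gamma(V_k)$. For the same reason, the projection to $V_1\oplus\dots\oplus V_k$ of a $p$-regular vector for $G$ is $p$-regular for $M$. Theorem \ref{thm:semilinear} now supplies $v_1,\dots,v_k$ satisfying \eqref{eq:base}. (If $k=0$, then $M=1$ already.)

No $g\in G$ sends a nonzero vector $u$ to $-u$, since otherwise $u=g^{|G|}(u)=-u$. Choosing one orbit from each pair $\{O,-O\}$ of nonzero orbits, we obtain a $G$-invariant set $P$ that contains exactly one of $u$ and $-u$ for each $u\ne0$. By Lemma \ref{lem:Gluck}, some subset $\Delta$ of $\{V_1,\dots,V_m\}$ has setwise stabilizer $N$ in $G$. Changing the signs of the $v_i$ does not affect \eqref{eq:base}, so we may arrange that $v_i\in P$ if and only if $V_i\in\Delta$.

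Let $g\in G$ fix $v=v_1+\dots+v_m$. If $g(V_i)=V_j$, then $g(v_i)=v_j$. As $P$ is invariant, $g$ stabilizes $\Delta$. Thus $g\in N$, so $g$ fixes each $v_i$, and $g=1$ by \eqref{eq:base}. Hence $v$ is regular.
\end{proof}

\section{Appendix}

For completeness we prove Lemma \ref{lem:Gluck}. The reduction to primitive groups is the usual one. Other proofs are in \cite{Gl}, \cite[Corollary 5.7]{MW} and \cite{Ma}.

\begin{proof}[Proof of Lemma \ref{lem:Gluck}]
We use induction on $|\Omega|$ and may assume $|\Omega|>1$. For each proper subset $\Lambda$ of $\Omega$, induction gives a subset $\Lambda^*\subseteq\Lambda$ such that any element of $S$ stabilizing both $\Lambda$ and $\Lambda^*$ fixes $\Lambda$ pointwise. The complement $\Lambda\setminus\Lambda^*$ has the same property. So if $|\Lambda|$ is odd, we may take $|\Lambda^*|$ above or below $|\Lambda|/2$, as we please.

If $S$ is intransitive, take the union of the sets $\Lambda^*$ over the orbits $\Lambda$.

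Suppose that $S$ is transitive with a nontrivial block system $\Sigma$. The blocks have odd size. By induction there is $\Sigma_0\subseteq\Sigma$ such that any element stabilizing $\Sigma_0$ stabilizes every block. For $\Lambda\in\Sigma$, choose $|\Lambda^*|>|\Lambda|/2$ exactly when $\Lambda\in\Sigma_0$. An element stabilizing the union of these $\Lambda^*$ stabilizes $\Sigma_0$. It then stabilizes each $\Lambda$ and each $\Lambda^*$, so it is trivial.

Finally, suppose that $S$ is primitive. Being solvable, it is a group of affine maps of a vector space $\Omega$ over $\FF_r$, for an odd prime $r$. Here $|\Omega|\ne9$, because $|\AGL(2,3)|=2^4\cdot3^3$ and a primitive $3$-group has degree $3$. Take a hyperplane $\Lambda$, a set $\Lambda^*$ with $|\Lambda^*|>|\Lambda|/2$, and a point $w\notin\Lambda$. Let $g\in S$ stabilize $\Lambda^*\cup\{w\}$.

If $|\Lambda|=1$, then $g$ fixes both points of this set, since it has odd order. Otherwise $|\Lambda|\ge5$, and
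\[
|\Lambda\cap g(\Lambda)|\ge|\Lambda^*|-1\ge\frac{|\Lambda|-1}{2}>\frac{|\Lambda|}{3},
\]
whereas distinct affine hyperplanes share at most $|\Lambda|/r$ points. In both cases $g(\Lambda)=\Lambda$. Hence $g$ stabilizes $\Lambda^*$ and fixes $w$. It therefore fixes $\Lambda\cup\{w\}$ pointwise. This set spans $\Omega$ affinely, so $g=1$.
\end{proof}

\end{document}
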